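\documentclass[prd,aps,preprint,tightenlines,showpacs]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Exact Limits on Radiative Corrections to Democratic
Neutrino Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radiative stability of lepton flavor mixing in supersymmetric
theories is analyzed to all loop orders, for arbitrary mass textures,
CP-violating phases and seesaw thresholds. Let $e^K$ be the ratio of the
largest to the smallest rescaling factor of the lepton doublets, and
$r<1$ the ratio of two adjacent neutrino masses. We prove closed-form
bounds on the change of the mixing matrix for $re^{2K}<1$, and show that
the two states can mix arbitrarily beyond this point. We also obtain the
necessary and sufficient condition for generating $\theta_{13}$ from
zero in the normal ordering. If the neutrino masses sum to at most
0.065~eV, the measured $\theta_{13}$ requires $K\geq 0.67$, whereas a
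perturbative type-I seesaw model gives $K<0.53$ at one loop. For a sum
of 0.12~eV the requirement is $K\geq 0.13$, and an explicit rescaling
with $K\approx 0.16$ turns the democratic pattern into the observed one.
\end{abstract}

\pacs{14.60.Pq, 12.15.Ff, 12.60.Jv, 11.10.Hi}

\maketitle

The democratic mixing pattern \cite{FX96}, like the bi-maximal,
tri-bimaximal and golden-ratio ones, has $\theta_{13}=0$, while the
measured angle is about $8.6^\circ$ \cite{NuFit}. Such a pattern must
either be deformed by hand \cite{Devi} or hold at a high scale $\Lambda$
and be changed by renormalization. Xing \cite{Xing} found that democratic
mixing is in general unstable in the minimal supersymmetric standard
model (MSSM), and that an extra S(3)-invariant mass term can cancel the
instability at first order (see also Ref.~\cite{Haba}). Mei and Xing
\cite{Mei} later obtained realistic angles from seesaw threshold effects.
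Their numerical example has neutrino masses of 0.2~eV, and they remarked
that a hierarchical spectrum would not work. The generation of
$\theta_{13}$ has also been studied with one-loop formulas
\cite{RG,RGseesaw} and with scans below the seesaw scale \cite{ZZ}. The
related effect of a non-canonical K\"ahler potential is known in
particular models and as an expansion in small parameters
\cite{Kahler,King}. To our knowledge, none of these results gives a limit
that holds for corrections of arbitrary size and flavor structure.

The purpose of this paper is to derive such a limit. It involves only the
low-energy mass ratios and the flavor spread of the wave-function
factors. The main results are Eq.~(\ref{main}), which constrains any
mixing pattern and remains valid up to the exact onset of instability,
and Eqs.~(\ref{Kmin}) and (\ref{iff}), which determine how strong the
corrections must be to produce $\theta_{13}$ from zero. We then compare
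this strength with what a seesaw model can supply, and construct a
correction that maps the democratic pattern onto the present data.

We first recall the ansatz examined in Ref.~\cite{Xing}. With the
superscript 0 marking quantities at $\Lambda$, it reads
\begin{align}
M^0_l &= \frac{c_l}{3}\left[J+{\rm Diag}\{-i\delta_l,\,i\delta_l,\,
\varepsilon_l\}\right], \nonumber\\
M^0_\nu &= c_\nu\,{\rm Diag}\{1-\delta_\nu,\,1+\delta_\nu,\,
1+\varepsilon_\nu\},
\label{ansatz}
\end{align}
where every entry of $J$ equals one. The leading term of the mixing
matrix is the democratic pattern
\begin{equation}
V_{\rm D}=\frac{1}{\sqrt6}\begin{pmatrix}
\sqrt3&-\sqrt3&0\\ 1&1&-2\\ \sqrt2&\sqrt2&\sqrt2
\end{pmatrix},
\end{equation}
and the next term gives
$\theta^0_{13}\approx\sqrt{2m_e/(3m_\mu)}\approx3.2^\circ$. Below the
seesaw scale the tau doublet is rescaled by $1/(1+\kappa)$ relative to
the other two. The estimate of Ref.~\cite{Xing} is $\kappa\approx0.03$
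for $\tan\beta=60$ and $\Lambda\sim10^{13}$~GeV.

Now we allow arbitrary mass matrices and arbitrary supersymmetric
interactions below $\Lambda$. The mass terms are
$E^{\rm T}M_lL+\frac12L^{\rm T}M_\nu L$, where $M_\nu$ includes the
tree-level seesaw contribution of any singlets that have not yet
decoupled. The superpotential is not renormalized in perturbation theory
\cite{NR}, so running and supersymmetric threshold corrections only change
the normalization of the fields. To all orders, the low-energy matrices
are therefore
\begin{equation}
M_\nu=T^{\rm T}M^0_\nu\,T,\qquad M_l=S\,M^0_l\,T,
\label{map}
\end{equation}
with invertible $T$ and $S$, into which flavor-blind factors are
absorbed. Tree-level K\"ahler corrections have the same form. In terms of
the largest and smallest singular values we define
\begin{equation}
e^{K}=\frac{\sigma_{\max}(T)}{\sigma_{\min}(T)},\qquad
e^{K'}=\frac{\sigma_{\max}(S)}{\sigma_{\min}(S)},\qquad
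\bar K=\max(K,K').
\end{equation}
Thus $e^{2K}$ is the condition number of the K\"ahler metric
$G=T^\dagger T$, a quantity used to assess model fits in
Ref.~\cite{Feruglio}. The case of Ref.~\cite{Xing} is $e^K=1+\kappa$.
Nothing else will be assumed about $T$ and $S$. Let $u_i$ be orthonormal
vectors with $M_\nu u_i=m_iu_i^*$, and $v_\alpha$ the orthonormal
eigenvectors of $M_l^\dagger M_l$. The mixing matrix is
$V_{\alpha i}=v_\alpha^\dagger u_i$, and likewise at $\Lambda$.

Two classical inequalities \cite{HJ} will be needed. Define the angle
between two complex lines by
$\cos\angle(a,b)=|a^\dagger b|/(|a||b|)$; it obeys the triangle
inequality. The Kantorovich inequality is
\begin{equation}
\tan\angle(x,Gx)\leq\sinh K .
\label{Kan}
\end{equation}
Indeed, if $G$ is scaled to have its eigenvalues in $[e^{-K},e^K]$, then
$1+G^2\leq2G\cosh K$, and hence
$2|x||Gx|\leq|x|^2+|Gx|^2\leq2\,x^\dagger Gx\cosh K$. The Wielandt
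inequality says that $\omega=\angle(a,b)$ and $\omega'=\angle(Ta,Tb)$
satisfy
\begin{equation}
F_{-K}(\omega)\leq\omega'\leq F_K(\omega),\qquad
F_K(\omega)\equiv2\arctan\left(e^K\tan\frac{\omega}{2}\right).
\label{Wie}
\end{equation}
To see this, take unit vectors with $a^\dagger b\geq0$ and put $p=a+b$,
$q=a-b$, so that $|q|/|p|=\tan(\omega/2)$. Then
$\cos\omega'\geq(|Tp|^2-|Tq|^2)/(|Tp|^2+|Tq|^2)$, which means
$\tan(\omega'/2)\leq|Tq|/|Tp|\leq e^K\tan(\omega/2)$. The lower limit
follows by using $T^{-1}$. Eq.~(\ref{Wie}) holds equally for $T^{-1}$ and
$T^\dagger$. By minimizing over the lines in a plane, it also holds for
the angle between a line and a plane.

The central step is to locate the high-scale eigenvectors in the
low-energy mass basis. It is known in matrix analysis that perturbations
of the form (\ref{map}) are governed by relative gaps \cite{Li}; here we
need a limit that is attained. Denote the lightest, middle and heaviest
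neutrinos at either scale by L, M and H, and put
$r_{\rm L}=m_{\rm L}/m_{\rm M}$ and $r_{\rm H}=m_{\rm M}/m_{\rm H}$ at
low energies. For a high-scale eigenvector $u^0$ of mass $m^0$ we form
\begin{equation}
x=T^{-1}u^0,\qquad y=T^\dagger u^0=Gx .
\end{equation}
Eq.~(\ref{map}) gives $M_\nu x=m^0y^*$. In the basis $u_j$ this implies
\begin{equation}
m_j|x_j|=m^0|y_j| .
\label{comp}
\end{equation}
Take $u^0=u^0_{\rm H}$ and $r=r_{\rm H}$. For $j\neq{\rm H}$ let
$r_j=m_j/m_{\rm H}\leq r$ and $X_j=|x_j/x_{\rm H}|$, so that
$|y_j/y_{\rm H}|=r_jX_j$. Define
\begin{equation}
\xi^2=\sum_{j\neq{\rm H}}\left(\frac{1-r_j}{1-r}\right)^2X_j^2
\;\geq\;\sum_{j\neq{\rm H}}X_j^2 ,
\label{xi}
\end{equation}
with $\xi=\infty$ if $x_{\rm H}=0$. Replacing the components of $x$ and
$y$ by their moduli cannot increase the angle between them. Call the
resulting angle $\psi(X)$. Lagrange's identity gives
\begin{equation}
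\tan\psi(X)=
\frac{\sqrt{(1-r)^2\xi^2+(r_j-r_k)^2X_j^2X_k^2}}
{1+r_jX_j^2+r_kX_k^2}
\;\geq\;\frac{(1-r)\,\xi}{1+r\xi^2},
\label{psi}
\end{equation}
where $j$ and $k$ are the two lighter states and we used
$r_j/(1-r_j)^2\leq r/(1-r)^2$. Together with Eq.~(\ref{Kan}),
\begin{equation}
\frac{(1-r)\,\xi}{1+r\xi^2}\leq\sinh K .
\label{key}
\end{equation}
The left-hand side increases up to $\xi=1/\sqrt r$, where it equals
$\sinh K_c$ with
\begin{equation}
K_c(r)=\frac12\ln\frac1r .
\end{equation}

Suppose that $K<K_c(r)$. Keep $M_\nu$ fixed and replace $T$ by $G^{s/2}$
with $0\leq s\leq1$. At $s=1$ this differs from $T$ by a unitary factor,
which affects neither $x$ nor $y$. A ratio of singular values changes by
at most $e^{2sK}$ under this congruence, so
$m^0_{\rm M}/m^0_{\rm H}\leq re^{2K}<1$ for all $s$. The heaviest state
is then nondegenerate, and $\xi$ depends continuously on $s$. It vanishes
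at $s=0$, and by Eq.~(\ref{key}) it never equals $1/\sqrt r$. Hence
$\xi<1/\sqrt r$, and $\xi$ cannot exceed the smaller root of
Eq.~(\ref{key}). Since $\tan\angle(y,u_{\rm H})\leq r\xi$, we obtain
\begin{equation}
\angle(T^\dagger u^0_{\rm H},u_{\rm H})\leq\phi(r_{\rm H},K),\qquad
\tan\phi(r,K)\equiv\frac{2r\sinh K}{1-r+\sqrt{(1-r)^2-4r\sinh^2K}} .
\label{phi}
\end{equation}
For the lightest state the roles of $x$ and $y$ are exchanged. With
$r_j=m_{\rm L}/m_j$ and $X_j=|y_j/y_{\rm L}|$, Eq.~(\ref{comp}) gives
$|x_j/x_{\rm L}|=r_jX_j$. The same steps lead, for $K<K_c(r_{\rm L})$, to
\begin{equation}
\angle(T^{-1}u^0_{\rm L},u_{\rm L})\leq\phi(r_{\rm L},K).
\label{phiL}
\end{equation}
If $m_{\rm L}=0$, then $M_\nu x=0$ and this angle vanishes.

The charged leptons require one more pair of vectors. Let
$M^0_lv^0=m^0g^0$ and $M_l^{0\dagger}g^0=m^0v^0$. Put $x=T^{-1}v^0$,
$y=T^\dagger v^0$, $x'=(S^\dagger)^{-1}g^0$ and $y'=Sg^0$, and work in
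the basis where $M_l$ is diagonal. Then $M_lx=m^0y'$ and
$M_l^\dagger x'=m^0y$. For the tau, let $A$ be the larger of the angles
that $x$ and $x'$ make with the third axis, and $r=m_\mu/m_\tau$. Both
$y$ and $y'$ lie within $\arctan(r\tan A)$ of that axis. Applying
Eq.~(\ref{Kan}) to $T^\dagger T$ and $SS^\dagger$, we get
$A-\arctan(r\tan A)\leq\arctan(\sinh\bar K)$. This is Eq.~(\ref{key})
with $\xi=\tan A$ and $K$ replaced by $\bar K$. The continuity argument
goes through with $S$ replaced by $(SS^\dagger)^{s/2}$. The electron is
treated by exchanging $(x,x')$ with $(y,y')$. Thus, for
$\bar K<K_c(m_\mu/m_\tau)\approx1.4$,
\begin{align}
\angle(T^{-1}v^0_e,v_e)&\leq\phi_e\equiv\phi(m_e/m_\mu,\bar K),
\nonumber\\
\angle(T^\dagger v^0_\tau,v_\tau)&\leq\phi_\tau\equiv
\phi(m_\mu/m_\tau,\bar K).
\label{phil}
\end{align}
These angles are small; for instance $\phi_e\approx0.0048\sinh\bar K$.

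We can now bound the mixing matrix. Its four corner entries, which fix
all $|V_{\alpha i}|$ by unitarity, are written as
\begin{equation}
|V_{e{\rm L}}|=\cos\omega_{e{\rm L}},\quad
|V_{e{\rm H}}|=\sin\omega_{e{\rm H}},\quad
|V_{\tau{\rm L}}|=\sin\omega_{\tau{\rm L}},\quad
|V_{\tau{\rm H}}|=\cos\omega_{\tau{\rm H}} .
\end{equation}
At $\Lambda$, the angle $\omega^0_{e{\rm L}}$ lies between $v^0_e$ and
$u^0_{\rm L}$, and $\omega^0_{e{\rm H}}$ lies between $v^0_e$ and the
plane orthogonal to $u^0_{\rm H}$. Apply $T^{-1}$, which sends this plane
to the one orthogonal to $T^\dagger u^0_{\rm H}$. The two angles change
according to Eq.~(\ref{Wie}). By Eqs.~(\ref{phi})--(\ref{phil}), each
image is within the corresponding $\phi$ of its low-energy counterpart.
The tau row is treated in the same way with $T^\dagger$. The triangle
inequality then gives
\begin{equation}
F_{-K}(\omega^0_{\alpha i})-\phi(r_i,K)-\phi_\alpha
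\;\leq\;\omega_{\alpha i}\;\leq\;
F_{K}(\omega^0_{\alpha i})+\phi(r_i,K)+\phi_\alpha
\label{main}
\end{equation}
for $\alpha=e,\tau$ and $i={\rm L},{\rm H}$, whenever $K<K_c(r_i)$ and
$\bar K<K_c(m_\mu/m_\tau)$. No expansion has been made, and the result is
independent of all CP-violating phases.

The condition $K<K_c$ marks the true onset of instability. Take
$T=1+(r_{\rm H}^{-1/2}-1)u_{\rm H}u_{\rm H}^\dagger$. It has
$K=K_c(r_{\rm H})$ and makes the two heavier states degenerate at
$\Lambda$. Multiply it from the left by $1-\eta\,nn^\dagger$, where $n$
is any real unit combination of $u_{\rm M}$ and $u_{\rm H}$ and $\eta>0$
is arbitrarily small. The heaviest state at $\Lambda$ is then $n$. So for
every $K>K_c$ the mixing within this pair is unconstrained, and the same
holds for the lighter pair. For $m_1=0.1$~eV the solar pair has
$K_c\approx0.002$, far below $\kappa\approx0.03$. This is the instability
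found in Refs.~\cite{Xing,Haba}.

For the normal ordering, which the data favor \cite{NuFit}, one has
$\omega_{e{\rm H}}=\theta_{13}$, and the upper limit can be sharpened by
using $\theta_{12}$. From here on $r=m_2/m_3$, $r_j=m_j/m_3$,
$\phi=\phi(r,K)$ and $\theta^0_{13}=\omega^0_{e{\rm H}}$. We write
$s_{12}=\sin\theta_{12}$ and $c_{12}=\cos\theta_{12}$. The
Cauchy--Schwarz inequality and Eq.~(\ref{xi}) give
\begin{equation}
c_{12}r_1X_1+s_{12}r_2X_2\leq w\,r\xi\leq w\tan\phi,\qquad
w^2\equiv s_{12}^2+c_{12}^2
\left[\frac{m_1(m_3-m_2)}{m_2(m_3-m_1)}\right]^2 .
\label{CS}
\end{equation}
Hence $|v_e^\dagger y|/|y_3|\geq\sin\theta_{13}-
w\cos\theta_{13}\tan\phi$. We also know that $|y_3|\geq|y|\cos\phi$, and
that $v_e$ lies within $F_K(\theta^0_{13})+\phi_e$ of the plane
orthogonal to $y$. If the latter angle is below $\pi/2$, it follows that
\begin{equation}
\sin\theta_{13}\cos\phi-w\cos\theta_{13}\sin\phi\;\leq\;
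\sin\left[F_K(\theta^0_{13})+\phi_e\right].
\label{t13}
\end{equation}
For $\theta^0_{13}=0$ and $m_e/m_\mu\to0$ this becomes
$\tan\theta_{13}\leq w\tan\phi$, which implies
\begin{equation}
\sinh K\;\geq\;\sinh K_{\min}\equiv
\frac{(1-r)\,w\tan\theta_{13}}{rw^2+\tan^2\theta_{13}} .
\label{Kmin}
\end{equation}
The right-hand side never exceeds $\sinh K_c$, so Eq.~(\ref{Kmin}) holds
for $K\geq K_c$ as well.

In the same limit the condition can be made exact. Fix the low-energy
masses, mixing angles and Dirac phase, and let $K<K_c$. Then
$\theta^0_{13}=0$ is possible, for some Majorana phases and some $T$ of
spread at most $K$, if and only if there are $X_1,X_2\geq0$ with
\begin{equation}
c_{12}r_1X_1+s_{12}r_2X_2=\tan\theta_{13},\qquad
\xi<\frac{1}{\sqrt r},\qquad \tan\psi(X)\leq\sinh K .
\label{iff}
\end{equation}
For necessity, note that $\theta^0_{13}=0$ means $v_e^\dagger y=0$. The
left-hand side of the first relation is thus at least $\tan\theta_{13}$
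at $s=1$, and it vanishes at $s=0$. Equality occurs at some $s$, where
the other two conditions hold as shown above.

For sufficiency, choose the Majorana phases so that the electron row of
$V$ is proportional to $(c_{12},s_{12},-\tan\theta_{13})$. In the mass
basis put $x=(X_1,X_2,1)^{\rm T}$ and $y=(r_1X_1,r_2X_2,1)^{\rm T}$, so
that $v_e^\dagger y=0$. Let $n$ be the real unit vector in their plane at
angles $\pi/4+\psi/2$ from $x$ and $\pi/4-\psi/2$ from $y$. Set
\begin{equation}
G=1+\left(e^{2K_1}-1\right)nn^{\rm T},\qquad \sinh K_1=\tan\psi .
\end{equation}
Since $e^{2K_1}=\tan^2(\pi/4+\psi/2)$, we have
$Gx\propto y\propto M_\nu x$. Thus $Tx$ is a mass eigenvector at
$\Lambda$. An eigenvector $T\tilde x$ orthogonal to it obeys
$\tilde x^\dagger y=0$, and so has $\tilde\xi\geq1/(r\xi)>1/\sqrt r$. The
heaviest state must therefore be $Tx$. Finally, factorize $G=T^\dagger T$
with $T$ upper triangular in the basis $(v_e,v_\mu,v_\tau)$, a form
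familiar from Ref.~\cite{King}, and take
\begin{equation}
M^0_l={\rm Diag}\{m_\alpha/T_{\alpha\alpha}\},\qquad
S=M_l\,T^{-1}(M^0_l)^{-1}.
\label{tri}
\end{equation}
Here $S$ differs from unity only by terms proportional to charged-lepton
mass ratios. Then $v^0_e\propto Tv_e$ and
$V^0_{e3}\propto v_e^\dagger Gx=0$, as required.

This construction shows that Eq.~(\ref{Kmin}) is optimal. For $m_1=0$
take $X_1=0$, and for $m_1=m_2$ take $X_1:X_2=c_{12}:s_{12}$. In both
cases Eq.~(\ref{psi}) and the first inequality of Eq.~(\ref{CS}) are
saturated, so $K_{\min}$ is attained exactly whenever
$\tan\theta_{13}<w\sqrt r$. For any other spectrum the choice
$X_j\propto|V_{ej}|r_j/(1-r_j)^2$ attains it to leading order in
$\theta_{13}$.

Next we ask how large $K$ can be in the MSSM with type-I seesaw. At one
loop \cite{RGseesaw}, with $t=\ln\mu$,
\begin{align}
16\pi^2\frac{dT}{dt}&=T\left(Y_l^\dagger Y_l+Y_\nu^\dagger Y_\nu\right),
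\qquad 16\pi^2\frac{dS}{dt}=2Y_lY_l^\dagger S,\nonumber\\
16\pi^2\frac{dY_\nu}{dt}&=Y_\nu\left[3Y_\nu^\dagger Y_\nu+Y_l^\dagger Y_l
+{\rm Tr}\left(Y_\nu^\dagger Y_\nu+3Y_u^\dagger Y_u\right)
-3g_2^2-\tfrac35g_1^2\right],
\end{align}
where flavor-blind terms are omitted in the first line. Let $a$ be the
largest eigenvalue of $Y_\nu Y_\nu^\dagger$, $f_\tau$ the tau Yukawa
coupling, and $z=\ln(\Lambda/\mu)/(16\pi^2)$. The first line gives
$K\leq\int(f_\tau^2+a)\,dz$ and $K'\leq2\int f_\tau^2\,dz$. Since
$3g_2^2+\frac35g_1^2\leq2$ up to the unification scale, the second gives
$da^{-1}/dz\geq8-4a^{-1}$. At a threshold one row of $Y_\nu$ is removed,
which cannot increase $a$. Therefore
$a\leq a_0e^{4z}/[1+2a_0(e^{4z}-1)]$, where $a_0=a(\Lambda)$, and
\begin{equation}
K\leq\int f_\tau^2\,dz+\frac18\ln\left[1+2a_0\left(e^{4z}-1\right)\right].
\label{Kmax}
\end{equation}
Between $2\times10^{16}$~GeV and 1~TeV one has $z=0.194$. For
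$f_\tau\leq0.7$ the first term is below 0.10, and $K'<0.2$. For
$a_0\leq4\pi$ the second term is below 0.43. Hence $K<0.53$, whatever the
number, masses and Yukawa texture of the singlets.

Table~\ref{tab} evaluates our formulas for $s^2_{12}=0.304$,
$\Delta m^2_{21}=7.45\times10^{-5}~{\rm eV}^2$ and
$\Delta m^2_{31}=2.514\times10^{-3}~{\rm eV}^2$. The limits should be
compared with the $3\sigma$ range $8.27^\circ<\theta_{13}<8.91^\circ$
\cite{NuFit}. Both $r$ and $w$ grow with $m_1$, so each row also covers
all lighter spectra. The last three rows correspond to cosmological
limits on the mass sum $\Sigma$. These are 0.064~eV \cite{DESI} and the
older 0.12~eV \cite{Planck} in the standard cosmological model, and
0.166~eV with evolving dark energy \cite{DESI26}. A different ordering of
the masses at $\Lambda$ offers no escape. If the heaviest state there is
one of the first two columns of any of the four patterns named at the
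outset, then $\omega^0_{e{\rm H}}>31^\circ$. The lower limit in
Eq.~(\ref{main}) then gives $\theta_{13}>9.6^\circ$ in every tabulated
case.

\begin{table}[t]
\caption{The onset of instability $K_c$, the lower limit $K_{\min}$ of
Eq.~(\ref{Kmin}) for $\sin^2\theta_{13}=0.0224$, and the upper limits on
$\theta_{13}$ (in degrees, rounded up) from Eq.~(\ref{t13}). The latter
are for $\theta^0_{13}=0$ and, in parentheses, $3.2^\circ$. They include
$\phi_e$ for $K'\leq0.2$. A dash means $K>K_c$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$m_1$ (meV)&$\Sigma$ (eV)&$K_c$&$K_{\min}$&$K=0.03$&$K=0.10$&$K=0.53$\\
\hline
0 &0.059&0.88&0.82 &0.3 (3.6)&0.8 (4.3)  &4.2 (9.6)\\
5 &0.065&0.81&0.67 &0.4 (3.7)&1.1 (4.6)  &6.0 (11.5)\\
30&0.120&0.31&0.13 &2.0 (5.3)&6.5 (10.0) &--\\
50&0.172&0.17&0.059&4.3 (7.6)&15.3 (18.8)&--\\
\end{tabular}
\end{ruledtabular}
\end{table}

Two conclusions follow. First, no correction of the size considered in
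Ref.~\cite{Xing} can reconcile Eq.~(\ref{ansatz}) with the data for
$\Sigma\leq0.17$~eV, whatever its flavor structure. Second, for
$\Sigma\leq0.065$~eV no seesaw model obeying the above perturbativity
conditions can produce the measured $\theta_{13}$ from the exact
democratic, bi-maximal, tri-bimaximal or golden-ratio pattern. The second
statement makes the remark of Ref.~\cite{Mei} quantitative for every
Yukawa texture. The scan of Ref.~\cite{ZZ} excludes the last three
patterns up to larger masses, but only for running below the seesaw
threshold.

For the inverted ordering one has
$\omega_{e{\rm L}}=\pi/2-\theta_{13}$. If $V^0_{e{\rm L}}=0$,
Eq.~(\ref{main}) gives
\begin{equation}
\theta_{13}\leq\arctan(\sinh K)+\phi(m_3/m_1,K)+\phi_e ,
\end{equation}
which is below $2.6^\circ$ for $K=0.03$, $K'\leq0.2$ and
$\Sigma\leq0.12$~eV.

It remains to see whether a correction not much above $K_{\min}$ can
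bring all three democratic angles to their measured values. We work in
the flavor bases, where
$M^0_\nu=c_\nu V_{\rm D}\,{\rm Diag}\{1-\delta_\nu,1+\delta_\nu,
1+\varepsilon_\nu\}V_{\rm D}^{\rm T}$. Let this matrix and $M_\nu$ be
real and positive definite. Write their Cholesky factorizations as
$C_0^{\rm T}C_0$ and $C^{\rm T}C$, with $C_0$ and $C$ upper triangular.
Then $T=C_0^{-1}C$, together with Eq.~(\ref{tri}), solves
Eq.~(\ref{map}) exactly. Take $m_1=30$~meV, $\sin^2\theta_{23}=0.480$,
the other inputs as above, and a Dirac phase of $180^\circ$, all of which
the oscillation data allow \cite{NuFit}. After a sign change of the muon
field,
\begin{equation}
M_\nu\approx\begin{pmatrix}
30.998&2.478&-3.378\\ 2.478&43.868&-13.469\\ -3.378&-13.469&44.779
\end{pmatrix}{\rm meV}.
\end{equation}
For $\varepsilon_\nu=3/4$ and $\delta_\nu\to0$ we find
\begin{equation}
M^0_\nu=c_\nu\begin{pmatrix}
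1&0&0\\ 0&3/2&-\sqrt2/4\\ 0&-\sqrt2/4&5/4
\end{pmatrix},\qquad
T\approx\begin{pmatrix}
1&0.0799&-0.1090\\ 0&0.9691&-0.0437\\ 0&0&1.0572
\end{pmatrix},
\end{equation}
with $c_\nu=30.998$~meV. The singular values of $T$ are 1.104, 0.986 and
0.941, so $K\approx0.16$. A small nonzero $\delta_\nu$ changes $T$
continuously. At $\Sigma=0.12$~eV, the least $K$ that converts
$V_{\rm D}$ into the observed mixing therefore lies between about 0.13
and 0.16. No term has to be added to the neutrino mass matrix of
Eq.~(\ref{ansatz}).

Some limitations should be noted. The matrices $T$ constructed above can
always be realized by K\"ahler terms, but we have not derived them from a
particular seesaw model. The value $K<0.53$ is a one-loop result, whereas
the inequalities in terms of $K$ hold to all orders. Threshold
corrections from supersymmetry breaking are covered only if they have the
form (\ref{map}). The limits on $\Sigma$ depend on the cosmological
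model. Finally, Table~\ref{tab} does not exclude
$\theta^0_{13}=3.2^\circ$ when the Yukawa couplings are close to their
perturbative limit.

In summary, the change of any lepton mixing pattern under supersymmetric
radiative corrections is limited by Eq.~(\ref{main}) until $e^{2K}$
reaches the ratio of two adjacent neutrino masses, at which point the
mixing of that pair becomes arbitrary. The strength needed to generate
$\theta_{13}$ from zero is fixed by Eq.~(\ref{iff}). For normally ordered
masses near their minimum, this strength exceeds what a perturbative
type-I seesaw model provides. A flavor symmetry at the high scale must
then be broken in such a way that $\theta_{13}$ is already nonzero there.

\end{document}
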